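\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\lda}{\lambda}
\newcommand{\Lda}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{A short proof of the pointwise Schauder estimates for nonlocal fully nonlinear equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise Schauder estimates of Jin and Xiong for concave nonlocal elliptic equations, by approximation with quadratic polynomials. Their recursive Evans-Krylov theorem is replaced by an estimate at a single scale, which allows an arbitrary quadratic polynomial to be subtracted from the solution.
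\end{abstract}

\section{Introduction}

Bellman equations with integral operators arise in the optimal control of jump processes. Their regularity theory was developed by L. Caffarelli and L. Silvestre \cite{CS09,CS10,CS11}. Building on it, T. Jin and J. Xiong \cite{JX} obtained pointwise Schauder estimates for
\be\label{eq:main}
Iu(x):=\inf_{a\in\mathcal A}\int_{\R^n}\delta u(x,y)K_a(x,y)\,\ud y=f(x)\quad\mbox{in }B_5,
\ee
where $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and $\mathcal A$ is any index set. The purpose of this paper is to give a simpler proof of their theorem.

Fix $0<\lda\le\Lda$ and $\sigma\in(0,2)$. The class $\mathscr L_0=\mathscr L_0(\lda,\Lda,\sigma)$ consists of the kernels which are even in $y$ and satisfy
\be\label{eq:elliptic}
(2-\sigma)\lda|y|^{-n-\sigma}\le K(x,y)\le(2-\sigma)\Lda|y|^{-n-\sigma}.
\ee
Its subclass $\mathscr L_2=\mathscr L_2(\lda,\Lda,\sigma)$ consists of those which are $C^2$ in $y\ne0$, with
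\be\label{eq:smooth}
|\nabla_y^iK(x,y)|\le\Lda|y|^{-n-\sigma-i},\quad i=1,2.
\ee
Equations and inequalities are meant in the viscosity sense of \cite{CS09}.

If the kernels lie in $\mathscr L_2$ and do not depend on $x$, and $f=0$, then the nonlocal Evans-Krylov theorem \cite{CS11} gives
\be\label{eq:EK}
\|u\|_{C^{\sigma+\bar\al}(B_1)}\le C\|u\|_{L^\infty(\R^n)},
\ee
where $\bar\al\in(0,1)$ and $C$ depend only on $n,\lda,\Lda$ and a lower bound for $\sigma$. The exponent $\bar\al$ is not explicit. It is produced by an oscillation lemma, \cite[Lemma 9.2]{CS11}, and it enters the proof in \cite{JX} through that same lemma. We keep this meaning of $\bar\al$, and restate the lemma as Lemma \ref{lem:osc} below.

The data in \eqref{eq:main} are assumed to be H\"older continuous at the origin only. For $x\in B_5$ and $r\in(0,1]$, the conditions are
\begin{gather}
|f(x)-f(0)|\le M_f|x|^\al,\qquad |f(x)|\le M_f,\label{eq:holder f}\\
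\int_{\R^n}|K_a(x,y)-K_a(0,y)|\min(|y|^2,r^2)\,\ud y\le\Lda|x|^\al r^{2-\sigma}.\label{eq:holder K}
\end{gather}

\begin{thm}[{\cite[Theorem 1.1]{JX}}]\label{thm:schauder}
Let $\al\in(0,\bar\al)$, $\sigma+\bar\al-2\ge\gamma_0>0$ and $|\sigma+\al-2|\ge\va_0>0$. Let the kernels $K_a\in\mathscr L_2(\lda,\Lda,\sigma)$ satisfy \eqref{eq:holder K}, and let $f$ satisfy \eqref{eq:holder f}. Then for every bounded viscosity solution $u$ of \eqref{eq:main} there is a polynomial $P$, of degree at most the integer part $[\sigma+\al]$, such that
\be\label{eq:schauder}
\begin{split}
|u(x)-P(x)|&\le C\big(\|u\|_{L^\infty(\R^n)}+M_f\big)|x|^{\sigma+\al},\quad x\in B_1,\\
|\nabla^jP(0)|&\le C\big(\|u\|_{L^\infty(\R^n)}+M_f\big),\quad 0\le j\le[\sigma+\al].
\end{split}
\ee
The constant $C$ depends only on $n,\lda,\Lda,\bar\al,\al,\va_0$ and $\gamma_0$.
\end{thm}

The proof in \cite{JX} approximates $u$ by a series of solutions of translation invariant equations. The terms of the series are controlled by a recursive Evans-Krylov theorem, for which all the stages of \cite{CS11} are carried out again inside an induction over scales. C. Mou \cite{Mou} extended this method to Dini data. Independently of \cite{JX}, J. Serra \cite{Se} proved Schauder estimates for rough kernels, when the data are H\"older continuous at every point. He combines a Liouville theorem with a blow-up argument to get an a priori estimate, and then regularizes the equation. For later developments see \cite{DZ1,DZ2,DJZ,KL}, the book \cite{FR}, and the recent paper \cite{CRT}. We do not treat rough kernels here.

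For second order equations, the pointwise estimate follows from Caffarelli's iteration with quadratic polynomials \cite{Ca}. As explained in \cite{JX}, the obstacle in the nonlocal case is that the operators cannot be applied to such a polynomial. We show that the iteration can nevertheless be carried out, on the basis of two observations.

First, the polynomial never has to be put into the equation. Write a bounded solution $v$ of the frozen equation as $w+\phi$, where $w$ is a cut-off of $v-P$. Each linear operator $L_a$ maps $\phi$ to a function whose size is out of control. But the \emph{derivatives} of $L_a\phi$ do not see $P$, and they stay bounded even if $v-P$ grows like $|x|^{\sigma+\bar\al}$. Second, since $\sigma+\bar\al>2$, it is enough to estimate $w$ in terms of its $C^2$ norm, which can then be removed by interpolation. Such an estimate needs only the oscillation lemma. Together these observations give Theorem \ref{thm:mod}, and the rest is a polynomial iteration. There is no recursion of Evans-Krylov estimates, no repetition of the $L^2$ and $C^\sigma$ estimates of \cite{CS11}, and no Liouville theorem, blow-up or limit of operators.

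Several ingredients come from earlier work. Moving derivatives onto the kernel, and the functions $w_A$ and $N^\pm$ below, are from \cite{CS11}. Treating a part of the solution as a forcing term in the oscillation argument is from \cite{JX}. Serra \cite{Se} used differences in $x$ to handle growth of order $\sigma+\al$; see also \cite{DSV} for the fractional Laplacian. The absorption of an intermediate norm is classical, and it is used for nonlocal equations in \cite{Se,DZ1}.

Section \ref{sec:EK} proves Theorem \ref{thm:mod}, and Section \ref{sec:schauder} deduces Theorem \ref{thm:schauder} from it. The Appendix contains a proof of the oscillation lemma. No result of \cite{JX} is used.

\section{An Evans-Krylov theorem modulo polynomials}\label{sec:EK}

\subsection{Statement and idea of the proof}

From now on
\[
\nu:=\sigma+\bar\al-2\in[\gamma_0,1),\quad\mbox{so that}\quad\sigma>1+\gamma_0.
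\]
Constants depending only on $n,\lda,\Lda,\bar\al,\al,\gamma_0$ are called universal and are denoted by $C$. Any further dependence is displayed. A quadratic polynomial is one of degree at most two. In this section the kernels do not depend on $x$, and $L_av(x)=\int_{\R^n}\delta v(x,y)K_a(y)\,\ud y$.

\begin{thm}\label{thm:mod}
Let $K_a\in\mathscr L_2$ and $c\in\R$, and let $v$ be a bounded solution of $\inf_aL_av=c$ in $B_1$. If a quadratic polynomial $P$ satisfies
\be\label{eq:growth}
|v(x)-P(x)|\le1+|x|^{2+\nu}\quad\mbox{in }\R^n,
\ee
then $\|v-P\|_{C^{2,\nu}(B_{1-d})}\le C(d)$ for every $d\in(0,1)$.
\end{thm}

The point is that $C(d)$ is independent of $P$, $c$ and $\|v\|_{L^\infty(\R^n)}$. For a second order equation $F(\nabla^2v)=c$ this is immediate, because $v-P$ solves an equation of the same type. Here a cut-off $w$ of $v-P$ solves instead $\inf_a\{L_aw+h_a(x)\}=0$. Lemma \ref{lem:tail} bounds the first and second derivatives of $h_a$, and Lemma \ref{lem:forced} shows that nothing more is needed.

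\subsection{Preliminaries}

We use the Evans-Krylov theorem only qualitatively: \emph{a bounded solution of $\inf_aL_av=c$ in $B_1$, with kernels in $\mathscr L_2$, belongs to $C^{2,\nu}_{loc}(B_1)$}. This is \cite[Theorem 1.1]{CS11}, with the closing remarks of that paper, which allow constant terms. In particular the equation holds pointwise.

Let $\M^+$ and $\M^-$ be the maximal and minimal operators of $\mathscr L_0$, and let $\M_2^+\le\M^+$ be the maximal operator of $\mathscr L_2$. Both classes are preserved by the scaling $K(y)\mapsto r^{n+\sigma}K(ry)$. The measure $\ud\mu=(2-\sigma)|y|^{-n-\sigma}\ud y$ satisfies
\[
\int_{B_t}|y|^2\,\ud\mu=|\pa B_1|\,t^{2-\sigma},\qquad\mu(\R^n\setminus B_1)\le C.
\]
We fix $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ in $B_3$.

\begin{lem}\label{lem:tail}
Let $L$ have kernel $K\in\mathscr L_2$. Suppose that a bounded function $\phi$ equals a quadratic polynomial $P$ in $B_3$, and that $|\phi-P|\le T|x|^{2+\nu}$ in $\R^n$. Then $L\phi\in C^2(B_2)$ and $|\nabla L\phi|+|\nabla^2L\phi|\le CT$ in $B_2$.
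\end{lem}

\begin{proof}
Let $\psi=\phi-P$ and $x\in B_2$. Since $\delta P(x,y)$ does not depend on $x$, and $\psi=0$ in $B_3$,
\[
\begin{split}
L\phi(x)-L\phi(0)&=\lim_{R\to\infty}2\int_{B_R}\big(\psi(x+y)-\psi(y)\big)K(y)\,\ud y\\
&=2\int_{|z|\ge3}\psi(z)\big(K(z-x)-K(z)\big)\,\ud z.
\end{split}
\]
Here the error made in replacing $B_R(x)$ by $B_R$ is $O(R^{\bar\al-1})$, which tends to zero. By \eqref{eq:smooth}, the first and second $x$-derivatives of the last integrand are at most $CT|z|^{\bar\al-n-1}$. This is integrable because $\bar\al<1$.
\end{proof}

Given a continuous map $x\mapsto G(x,\cdot)$ from $\R^n$ to $L^1(\mu)$ and a measurable set $A\subset\R^n$, we write
\[
w_A(x)=\int_AG(x,y)\,\ud\mu(y),\qquad N^\pm(x)=\int_{\R^n}G(x,y)^\pm\,\ud\mu(y).
\]
The next lemma is what the proof of \cite[Lemma 9.2]{CS11} establishes, and it is the source of the exponent $\bar\al$. Since it is not stated there in this form, we include the proof in the Appendix.

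\begin{lem}[Caffarelli-Silvestre]\label{lem:osc}
Suppose that $G(0,\cdot)=0$ and that
\begin{itemize}
\item[(i)] $N^\pm\le1$ in $\R^n$;
\item[(ii)] $\M_2^+w_A\ge-1$ in $B_1$ for every $A$;
\item[(iii)] $\lda N^+\le\Lda N^-+|x|$ and $\lda N^-\le\Lda N^++|x|$ in $B_1$.
\end{itemize}
Then $N^\pm(x)\le C|x|^{\bar\al}$ in $B_1$.
\end{lem}

\subsection{$C^{\sigma+\bar\al}$ estimates}

\begin{lem}\label{lem:forced}
Let $K_a\in\mathscr L_2$, $w\in C^2_c(\R^n)$ and $h_a\in C^2(B_2)$. Suppose that $\|w\|_{C^2(\R^n)}\le1$, and that
\[
\inf_a\{L_aw+h_a\}=0,\qquad\sup_a\big(|\nabla h_a|+|\nabla^2h_a|\big)\le1\quad\mbox{in }B_2.
\]
Then
\[
\int_{\R^n}|\delta w(x,y)-\delta w(0,y)|\,\ud\mu(y)\le C|x|^{\bar\al}\quad\mbox{for }x\in B_1.
\]
\end{lem}

\begin{proof}
We check that $G(x,y)=\delta w(x,y)-\delta w(0,y)$, divided by a universal constant, satisfies the hypotheses of Lemma \ref{lem:osc}. The bound $|\delta w(x,y)|\le C\min(|y|^2,1)$ gives the continuity of $G$ and (i). It also gives $|L_aw|\le C$ in $\R^n$.

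The functions $e_a=L_aw+h_a$ are nonnegative in $B_2$. Given $x\in B_1$ and $\tau>0$, choose $a$ with $e_a(x)\le\tau$. Then
\[
\delta(L_aw)(x,y)=\delta e_a(x,y)-\delta h_a(x,y)\ge-2\tau-|y|^2\quad\mbox{for }|y|<1,
\]
while $\delta(L_aw)(x,y)\ge-C$ for all $y$. If $A$ has positive distance from the origin, then $\mu(A)<\infty$ and $w_A\in C^2$, and Fubini's theorem gives
\[
\M_2^+w_A(x)\ge L_aw_A(x)=\int_A\delta(L_aw)(x,y)\,\ud\mu(y)\ge-C-2\tau\mu(A).
\]
Letting $\tau\to0$, we get $\M_2^+w_A\ge-C$ in $B_1$. For general $A$, the functions $w_{A\setminus B_t}$ converge to $w_A$ uniformly in $\R^n$ as $t\to0$. Viscosity inequalities are preserved under uniform limits \cite[Lemma 4.5]{CS09}, so (ii) follows.

With the same $a$, \eqref{eq:elliptic} gives
\[
\lda N^+(x)-\Lda N^-(x)\le L_aw(x)-L_aw(0)\le e_a(x)-e_a(0)+|x|\le\tau+|x|.
\]
This proves the first inequality in (iii). The second follows in the same way by choosing $a$ with $e_a(0)\le\tau$.
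\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Let $V=v-P$, fix $R<1$, and put $d_x=R-|x|$. Since $V\in C^{2,\nu}(\overline B_R)$, the quantities
\begin{gather*}
H=1+\sum_{j=0}^2\sup_{x\in B_R}d_x^j|\nabla^jV(x)|,\\
S=\sup_{x,z\in B_R}\min(d_x,d_z)^{2+\nu}\frac{|\nabla^2V(x)-\nabla^2V(z)|}{|x-z|^\nu}
\end{gather*}
are finite. As $|V|\le2$ in $B_1$ and $\nu\ge\gamma_0$, the interpolation inequality \cite[Lemma 6.32]{GT} gives $H\le\tau S+C(\tau)$ for every $\tau>0$. It is therefore enough to prove
\be\label{eq:absorb}
S\le C\va^{\gamma_0}S+C\va^{-1}H\quad\mbox{for every }\va\in(0,1).
\ee
Indeed, fixing first $\va$ and then $\tau$ small, we get $S+H\le C$, and we let $R\to1$.

Pairs with $|x-z|\ge d_z/8$ contribute at most $CH$ to $S$. For the other pairs, fix $z\in B_R$, let $r=d_z/8$, and put $\tilde v(x)=v(z+rx)$, $\tilde V(x)=V(z+rx)$. Then $\inf_a\tilde L_a\tilde v=r^\sigma c$ in $B_4$, with rescaled kernels in $\mathscr L_2$, and
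\[
\|\tilde V\|_{C^2(B_4)}\le CH,\quad[\nabla^2\tilde V]_{C^\nu(B_4)}\le S,\quad|\tilde V|\le C(1+|x|^{2+\nu})\mbox{ in }\R^n.
\]
Let $w=\chi\tilde V$. Lemma \ref{lem:tail} applies to $\phi=\tilde v-w$, with the polynomial $P(z+rx)$ and $T=C$. Hence Lemma \ref{lem:forced} applies to $w$ and $h_a=\tilde L_a\phi-r^\sigma c$, after division by $CH$. We obtain
\[
\int_{\R^n}|\delta w(x,y)-\delta w(0,y)|\,\ud\mu(y)\le CH|x|^{\bar\al}\quad\mbox{for }x\in B_1.
\]
Fix $x\in B_1\setminus\{0\}$ and let $X=\nabla^2\tilde V(x)-\nabla^2\tilde V(0)$. Since $w=\tilde V$ in $B_3$, Taylor's formula gives
\[
|\delta w(x,y)-\delta w(0,y)-y^TXy|\le2S|y|^{2+\nu}\quad\mbox{for }|y|<1.
\]
Integrating over $B_t$ with $t<1$, we find
\[
t^{2-\sigma}\int_{\pa B_1}|\theta^TX\theta|\,\ud\theta=\int_{B_t}|y^TXy|\,\ud\mu(y)\le CH|x|^{\bar\al}+CSt^{2-\sigma+\nu}.
\]
The integral over $\pa B_1$ is a norm on symmetric matrices. Taking $t=\va|x|$, we conclude that
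\[
|X|\le C(\va^{\sigma-2}H+\va^\nu S)|x|^\nu\le C(\va^{-1}H+\va^{\gamma_0}S)|x|^\nu.
\]
Scaling back gives \eqref{eq:absorb}.
\end{proof}

\section{Schauder estimates}\label{sec:schauder}

Let $I_0$ be the operator in \eqref{eq:main} with the frozen kernels $K_a(0,y)$. We need three standard facts, in which $g$ is a bounded function on $\R^n$.

\begin{itemize}
\item[(A)] If $\M^+g\ge-T$ and $\M^-g\le T$ in $B_2$, then $\|g\|_{C^{\al_1}(B_{3/2})}\le C(\|g\|_{L^\infty(\R^n)}+T)$ for a universal $\al_1>0$ \cite[Theorem 12.1]{CS09}.

\item[(B)] Suppose that the same inequalities hold in $B_1$, and that $|g(x)-g(y)|\le\omega(|x-y|)$ for $x\in\pa B_1$ and $y\notin B_1$, where $\omega$ is a modulus of continuity. Then $g$ has a modulus of continuity in $\overline B_1$ which depends only on $\omega$, $T$, $\|g\|_{L^\infty(\R^n)}$ and universal constants \cite[Theorem 32]{CS10}.

\item[(C)] If $g$ is continuous near $\pa B_1$ and $c\in\R$, then the problem $I_0v=c$ in $B_1$, $v=g$ outside $B_1$, has a bounded solution which is continuous in $\overline B_1$. This is Perron's method; see \cite[Theorem 2.11]{CL} or \cite[Chapter 3]{FR}.
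\end{itemize}

Also, if $Iu=f$ and $\psi$ is bounded and $C^2$ in an open set, then adding $\psi$ to test functions shows that, in this set,
\be\label{eq:difference}
\M^-(u-\psi)\le f-I\psi\le\M^+(u-\psi).
\ee
The same holds for $I_0$.

\begin{lem}\label{lem:mp}
Let $g$ be bounded in $\R^n$ and continuous in $\overline B_1$, and let $T\ge0$.
\begin{itemize}
\item[(i)] If $\M^+g\ge-T$ in $B_r$, $r\le1$, then $g\le\sup_{\R^n\setminus B_r}g+CT$.
\item[(ii)] If $\M^+g\ge T$ in $B_1$, then $T\le C\|g\|_{L^\infty(\R^n)}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta(x)=\min(|x|^2,4)$. For $x\in B_1$ we have $0\le\delta\zeta(x,y)\le8\min(|y|^2,1)$, and $\delta\zeta(x,y)=2|y|^2$ if $|y|<1$. Thus $1/C\le\M^-\zeta\le\M^+\zeta\le C$ in $B_1$. In case (i), $g+t\zeta$ cannot have a global maximum in $B_r$ when $t>CT$, and the bound follows. In case (ii), $g-t\zeta$ has a global maximum at some $x_0\in B_1$ when $t>2\|g\|_{L^\infty(\R^n)}$, and so $T\le t\M^+\zeta(x_0)\le Ct$.
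\end{proof}

The following lemma is one step of the iteration. Its conclusion, like its hypothesis, holds in the whole space.

\begin{lem}\label{lem:step}
There is a universal $C_0$, and for each $\va\in(0,1)$ there is $\eta\in(0,1)$ depending only on $\va$ and universal constants, with the following property. Let $u$ be a bounded solution of \eqref{eq:main} with kernels in $\mathscr L_2$, and let $P$ be a quadratic polynomial with $|u-P|\le1+|x|^{2+\nu}$ in $\R^n$. Put
\[
m(x,y)=\begin{cases}(1+|\nabla^2P|)|y|^2&\mbox{if }|y|<1,\\1+|\delta u(x,y)|&\mbox{if }|y|\ge1,\end{cases}
\]
and suppose that, for all $x\in B_2$ and $a\in\mathcal A$,
\be\label{eq:small}
|f(x)-f(0)|+\int_{\R^n}m(x,y)|K_a(x,y)-K_a(0,y)|\,\ud y\le\eta.
\ee
Then there is a quadratic polynomial $Q$, with $|\nabla^jQ(0)|\le C_0$ for $j=0,1,2$, such that
\[
|u-P-Q|\le\va+C_0|x|^{2+\nu}\quad\mbox{in }\R^n.
\]
\end{lem}

\begin{proof}
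We first record how \eqref{eq:small} is used. Let $x\in B_2$ and $d\in(0,1]$. Suppose that $|\psi-u|\le T$ in $\R^n$ and $|\nabla^2(\psi-P)|\le T$ in $B_d(x)$. Then $|\delta\psi(x,y)|\le C(T,d)\,m(x,y)$. For $|y|<1$ this follows by writing $\psi=(\psi-P)+P$, since $|\psi-P|\le T+C$ in $B_3$. For $|y|\ge1$ it follows by writing $\psi=(\psi-u)+u$. Consequently
\be\label{eq:freeze}
|I\psi(x)-I_0\psi(x)|\le C(T,d)\,\eta.
\ee

Let $v$ solve $I_0v=f(0)$ in $B_1$, with $v=u$ outside $B_1$. Put
\[
w=\chi(u-P),\qquad\phi=u-w,\qquad\bar w=v-\phi.
\]
Then $|w|\le C$, $\phi=P$ in $B_3$, and $\bar w=w$ outside $B_1$. Let $b=f(0)-I_0\phi(0)$. By Lemma \ref{lem:tail}, and by \eqref{eq:freeze} with $\psi=\phi$, both $f(0)-I_0\phi$ and $f-I\phi$ are within $C$ of $b$ in $B_2$. Hence \eqref{eq:difference} gives
\[
\M^+w\ge b-C,\qquad\M^-w\le b+C\quad\mbox{in }B_2,
\]
and the same inequalities for $\bar w$ in $B_1$. Lemma \ref{lem:mp}(ii), applied to $\pm w$, shows that $|b|\le C$. Lemma \ref{lem:mp}(i), applied to $\pm\bar w$, then shows that $|\bar w|\le C$. Thus $|u-v|=|w-\bar w|\le C$, so $|v-P|\le C(1+|x|^{2+\nu})$ in $\R^n$. By Theorem \ref{thm:mod},
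\be\label{eq:v}
\|v-P\|_{C^{2,\nu}(B_{1-d})}\le C(d)\quad\mbox{for every }d\in(0,1).
\ee

By (A) for $w$, and then (B) for $\bar w$, the function $u-v=w-\bar w$ has a universal modulus of continuity in $\overline B_1$. It vanishes outside $B_1$. So there is $d=d(\va)\in(0,1/2)$ such that $|u-v|\le\va/2$ outside $B_{1-2d}$. In $B_{1-2d}$, \eqref{eq:v} allows us to take $\psi=v$ in \eqref{eq:freeze}, which gives $|f-Iv|\le C(d)\eta$. By \eqref{eq:difference} and Lemma \ref{lem:mp}(i),
\[
|u-v|\le\va/2+C(d)\eta\le\va\quad\mbox{in }\R^n,
\]
provided that $\eta$ is small.

Finally, let $Q$ be the second order Taylor polynomial of $v-P$ at the origin. By \eqref{eq:v} with $d=1/2$, its coefficients are universally bounded, and $|v-P-Q|\le C|x|^{2+\nu}$ in $B_{1/2}$. Outside $B_{1/2}$ the same bound holds for $v-P$ and $Q$ separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schauder}]
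Write $s=\sigma+\al$, so that $1+\gamma_0<s<3$. Fix a universal $\rho\in(0,1/2]$ with $C_0\rho^{\bar\al-\al}\le1$. Let $\eta$ correspond to $\va=\rho^3$ in Lemma \ref{lem:step}, and put $r_k=\rho^k$.

\medskip
\emph{Step 1}: Normalization.
\medskip

Let $\kappa>0$ be a small universal constant, to be fixed in Step 3. Dividing $u$ and $f$ by a constant, we may assume that $\|u\|_{L^\infty(\R^n)}+M_f=1$. Replace $u$, $f$ and $K_a$ by $u(tx)$, $t^\sigma f(tx)$ and $t^{n+\sigma}K_a(tx,ty)$. This multiplies the H\"older constants in \eqref{eq:holder f} and \eqref{eq:holder K} by $t^s$ and $t^\al$, respectively. With a universal $t<1$ we therefore achieve $|u|\le1$, $|f(x)-f(0)|\le\kappa|x|^\al$, and
\be\label{eq:kappa}
\int_{\R^n}|K_a(x,y)-K_a(0,y)|\min(|y|^2,r^2)\,\ud y\le\kappa|x|^\al r^{2-\sigma}
\ee
for $x\in B_5$ and $r\in(0,1]$. It suffices to prove the theorem in this setting. Scaling back then gives \eqref{eq:schauder} in $B_t$, and in $B_1\setminus B_t$ it follows from the bounds for $u$ and $P$.

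\medskip
\emph{Step 2}: We claim that there are quadratic polynomials $P_0=0,P_1,P_2,\dots$ such that
\begin{align}
|u(x)-P_k(x)|&\le r_k^s+r_k^{\al-\bar\al}|x|^{2+\nu},&&x\in\R^n,\ k\ge0,\label{eq:claim1}\\
|\nabla^j(P_k-P_{k-1})(0)|&\le C_0r_{k-1}^{s-j},&&j=0,1,2,\ k\ge1.\label{eq:claim2}
\end{align}

The theorem follows from this claim. Let $q_{i,j}$ be the homogeneous part of degree $j$ of $P_{i+1}-P_i$, and let $P=\sum_{j<s}\sum_{i\ge0}q_{i,j}$. We have $|s-j|\ge\min(\gamma_0,\va_0)$ for $j=0,1,2$. So \eqref{eq:claim2} shows that the series converges and that the coefficients of $P$ are at most $C(\va_0)$. Also $u(0)=P(0)$ by \eqref{eq:claim1}. For $r_{k+1}\le|x|<r_k$,
\[
\begin{split}
|u(x)-P(x)|&\le2r_k^s+C\sum_{j<s}\sum_{i\ge k}r_i^{s-j}r_k^j+C\sum_{s<j\le2}\sum_{i<k}r_i^{s-j}r_k^j\\
&\le C(\va_0)r_k^s\le C(\va_0)|x|^s.
\end{split}
\]

\medskip
\emph{Step 3}: Proof of the claim.
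\medskip

The case $k=0$ holds because $|u|\le1$. Suppose that $P_0,\dots,P_k$ have been found. The function $\tilde u(x)=r_k^{-s}u(r_kx)$ solves \eqref{eq:main} with
\[
\tilde K_a(x,y)=r_k^{n+\sigma}K_a(r_kx,r_ky),\qquad\tilde f(x)=r_k^{-\al}f(r_kx).
\]
By \eqref{eq:claim1}, the polynomial $\tilde P(x)=r_k^{-s}P_k(r_kx)$ satisfies $|\tilde u-\tilde P|\le1+|x|^{2+\nu}$. To apply Lemma \ref{lem:step} we must check \eqref{eq:small}. Let $m$ be the weight defined by $\tilde u$ and $\tilde P$, let $x\in B_2$, and write $\xi=r_kx$, $z=r_ky$. We show that
\be\label{eq:weight}
r_k^s\,m(x,y)\le C\Phi(z),\quad\mbox{where}\quad\Phi(z)=\sum_{j=0}^kr_j^{s-2}\min(|z|^2,r_j^2).
\ee
By \eqref{eq:claim2}, $|\nabla^2P_i|\le C_0\sum_{j<i}r_j^{s-2}$ for $i\le k$. If $|z|<r_k$, the left side of \eqref{eq:weight} is $(r_k^{s-2}+|\nabla^2P_k|)|z|^2$, and the bound follows. If $|z|\ge r_k$, the left side is $r_k^s+|\delta u(\xi,z)|$, and $r_k^s\le\Phi(z)$. For $|z|\ge1$ we have $|\delta u(\xi,z)|\le4\le4\Phi(z)$. Otherwise $r_i\le|z|<r_{i-1}$ for some $1\le i\le k$. Then $\xi$ and $\xi\pm z$ lie in $B_{3r_i/\rho}$, where $|u-P_i|\le Cr_i^s$ by \eqref{eq:claim1}. Hence
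\[
|\delta u(\xi,z)|\le Cr_i^s+|\nabla^2P_i||z|^2\le C\Phi(z).
\]
This proves \eqref{eq:weight}.

We now change variables, and apply \eqref{eq:kappa} with $r=r_j$ to each term of $\Phi$:
\[
\begin{split}
\int_{\R^n}m(x,y)|\tilde K_a(x,y)-\tilde K_a(0,y)|\,\ud y
&\le Cr_k^{-\al}\int_{\R^n}\Phi(z)|K_a(\xi,z)-K_a(0,z)|\,\ud z\\
&\le C\kappa|x|^\al\sum_{j=0}^kr_j^\al\le C\kappa.
\end{split}
\]
Also $|\tilde f(x)-\tilde f(0)|\le2\kappa$. The constant $C$ depends on neither $k$ nor $\kappa$, so we can fix a universal $\kappa$ for which \eqref{eq:small} holds. Lemma \ref{lem:step} gives $Q$ with
\[
|\tilde u-\tilde P-Q|\le\rho^3+C_0|x|^{2+\nu}\le\rho^s+\rho^{\al-\bar\al}|x|^{2+\nu}\quad\mbox{in }\R^n.
\]
Then $P_{k+1}(x)=P_k(x)+r_k^sQ(x/r_k)$ satisfies \eqref{eq:claim1} and \eqref{eq:claim2} with $k+1$ in place of $k$. This proves the claim and the theorem.
\end{proof}

\begin{rem}
There is no loss in the exponent. Theorem \ref{thm:schauder} has been proved for every $\bar\al\in(0,1)$ with which the regularity assertion of \cite{CS11} and Lemma \ref{lem:osc} hold. As in \cite{JX}, this means the exponent obtained in \cite{CS11}; nothing is claimed about the optimal exponent in \eqref{eq:EK}.
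\end{rem}

\appendix
\section{Appendix: the oscillation lemma}

We prove Lemma \ref{lem:osc} by the argument of \cite[Lemma 9.2]{CS11}, without tracking the value of the exponent; see also \cite[Section 2]{Se}. It uses the two halves of the Harnack inequality. For $\sigma\in(1,2)$ and continuous $g$, they hold with constants $C,p>0$ depending only on $n,\lda,\Lda$.

\begin{itemize}
\item[(D)] If $g\ge0$ in $\R^n$ and $\M^-g\le T$ in $B_{1/2}(x_0)$, then
\[
|\{g>t\}\cap B_{1/4}(x_0)|\le C(g(x_0)+T)^pt^{-p}\quad\mbox{for all }t>0.
\]
This is \cite[Theorem 10.4]{CS09}.

\item[(E)] If $\M^+g\ge-T$ in $B_1$ and $\int_{\R^n}|g|(1+|y|^{n+\sigma})^{-1}\ud y\le T$, then $g\le CT$ in $B_{1/2}$. This is \cite[Theorem 5.1]{CS11}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
\emph{Claim:} There is $\beta\in(0,1/2)$, depending only on $n,\lda,\Lda$, such that $N^+\le8^{-\beta}$ in $B_{1/8}$ whenever $G(0,\cdot)=0$ and
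\be\label{eq:osc}
\begin{gathered}
N^+\le1\mbox{ in }B_1,\qquad N^+\le|8x|^\beta\mbox{ outside }B_1,\\
\M^+w_A\ge-\beta\mbox{ for every }A,\quad\lda N^+\le\Lda N^-+\beta\quad\mbox{in }B_1.
\end{gathered}
\ee

Below, $o(1)$ denotes a quantity that tends to zero with $\beta$, uniformly in $G$ and $\sigma$. Suppose that $N^+(x_0)>8^{-\beta}$ for some $x_0\in B_{1/8}$. Take $A=\{y:G(x_0,y)>0\}$, so that $w_A(x_0)=N^+(x_0)$, and let
\[
g=(1-w_A)^+=1-w_A+(w_A-1)^+.
\]
The last term vanishes in $B_1$ and is at most $|8x|^\beta-1$ outside. Hence $\M^-g\le o(1)$ in $B_{3/4}$. Also $g(x_0)=o(1)$. Let $\theta=\lda/(4\Lda)$. By (D), the set $E=\{x\in B_{1/8}:w_A(x)<1-\theta\}$ has measure $o(1)$.

In $B_{1/8}\setminus E$ we have $1-\theta\le w_A\le N^+\le1$. For small $\beta$ it follows that, in this set, $N^-\ge4\theta(1-\theta)-\beta/\Lda\ge2\theta$ and
\[
w_{A^c}=N^+-N^--w_A\le-\theta.
\]
So $\tilde g=(w_{A^c}+\theta)^+$ vanishes in $B_{1/8}\setminus E$. Moreover, $\tilde g\le2+|8x|^{1/2}$ in $\R^n$, and $\M^+\tilde g\ge-\beta$ in $B_1$ because $\tilde g$ is the maximum of two subsolutions. Applying (E) to $\tilde g(rx)$ with $r<1/8$, and using $\sigma>1$, we get
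\[
\theta=\tilde g(0)\le C(\beta+r^{-n}|E|+r).
\]
This is impossible if first $r$ and then $\beta$ are chosen small. The claim is proved.

Now assume (i)--(iii), and let $G_k(x,y)=8^{k\beta}G(\beta8^{-k}x,y)$. Since $\beta<1<\sigma$, (ii) and (iii) give the second line of \eqref{eq:osc} for every $G_k$. The first line holds for $G_0$ by (i), and the claim carries it from $G_k$ to $G_{k+1}$. Therefore $N^+\le8^{-k\beta}$ in $B_{\beta8^{-k}}$ for all $k$, and so $N^+\le C|x|^\beta$. By (iii), the same bound holds for $N^-$ in $B_1$.
\end{proof}

\end{document}
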